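\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\newcommand\ket[1]{\ensuremath{|#1\rangle}}
\newcommand\bra[1]{\ensuremath{\langle#1|}}
\newcommand\cR{\mathcal{R}}
\newcommand\cW{\mathcal{W}}
\newcommand\cX{\mathcal{X}}
\newcommand\cG{\mathcal{G}}
\newcommand\va{\mathbf{a}}
\newcommand\vb{\mathbf{b}}
\newcommand\ve{\mathbf{e}}
\newcommand\vk{\mathbf{k}}
\newcommand\vy{\mathbf{y}}

\begin{document}
\title{Higher and second-order optimal key rates of measurement-device-independent quantum key distribution through weighted counts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We present a weighted-count method for the finite-key analysis of decoy-state measurement-device-independent quantum key distribution (MDI-QKD). The key length is one weighted sum of the observed counts, with weights in closed form. It is composably secure against coherent attacks and needs neither confidence intervals nor scanning. For the 4-intensity protocol with $10^{10}$ pulse pairs, it gives 2.3, 3.7 and 8.6 times the optimized key rates of the double-scanning method at 25, 50 and 75 km, with the same devices and security level. Besides, for fixed sources we find the best possible leading term and square-root term of a key length computed from the decoy counts alone. Weighted counts attain both, and an explicit attack shows that no security proof can improve them.
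\end{abstract}

\maketitle

\section{Introduction}
Quantum key distribution (QKD) began with the BB84 protocol~\cite{bb84}, which lets Alice and Bob share a secret key in the presence of an eavesdropper, Eve. The decoy-state method~\cite{hwang,wang05,lmc} makes it efficient with weak coherent state (WCS) sources, and measurement-device-independent (MDI)-QKD~\cite{bp,lcq} leaves all detection to an untrusted party, Charlie.

The key rate of decoy-state MDI-QKD suffers heavily from finite-size effects~\cite{curty}. Tighter decoy formulas~\cite{zhou14}, joint constraints~\cite{yu15} and the 4-intensity protocol~\cite{zhou16} reduced this loss, and Chau treated any number of intensities~\cite{chau}. Jiang, Yu, Hu and Wang then raised the rate of the 4-intensity protocol by $35\%$--$280\%$ with the double-scanning method~\cite{jiang}. To our knowledge this is still the reference analysis of the protocol, and recent work builds on it~\cite{liu}. Other gains come from changing the protocol, for example by phase postselection~\cite{jiang22}. Here the protocol is kept as it is.

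General finite-key tools have since advanced. For decoy-state BB84 there are linearized key formulas~\cite{xu} and sharp, jointly used confidence intervals~\cite{mzc,mzsc}. Tight leftover hash lemmas~\cite{shen,rt,trt} let the failure probability of the estimation enter the secrecy without a square root. Estimation factors~\cite{qef} and R\'enyi entropy methods~\cite{kamin} give every observed event a weight, which is usually found numerically. We know of no evaluation of these last methods for the 4-intensity protocol, and of no result on how much key its finite data can certify at best.

In this paper we use the idea of event weights to obtain three results. First, we solve for weights in closed form, so that a single inequality covers all the fluctuations of decoy-state MDI-QKD (Theorem 1). Second, we determine the optimal key length to second order against coherent attacks, with a matching converse (Theorem 2). The converse also binds double scanning when it is combined with any of the newer tools. Third, we evaluate the formula in the set-up of Ref.~\cite{jiang}, where it raises the key rate by a factor between 2.3 and 8.6.

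\section{Set-up of the protocol}
Each party has a vacuum source $o$, a signal source $z$ encoded in the $Z$ basis, and a finite set $\cX$ of decoy sources with distinct nonzero intensities, encoded in the $X$ basis. The 4-intensity protocol~\cite{zhou16} has $\cX=\{x,y\}$, with $x$ the weaker source. In each of $N$ time windows, Alice chooses source $l$ with probability $p_{l_A}$, Bob chooses source $r$ with probability $p_{r_B}$, and each encodes a uniform bit in a BB84 state. The pulses are phase-randomized WCS pulses with photon-number distributions
\begin{equation}
a_j^l=\frac{\mu_{l_A}^je^{-\mu_{l_A}}}{j!},\qquad b_k^r=\frac{\mu_{r_B}^ke^{-\mu_{r_B}}}{k!}.
\end{equation}
The two sides may use different parameters. We write
\begin{equation}
p_{lr}=p_{l_A}p_{r_B},\qquad P=p_{zz}a_1^zb_1^z .
\end{equation}

Charlie announces which windows are effective. For each of them he gives a Bell-state label, which predicts the parity of the two bits. After all his announcements, Alice and Bob disclose their sources and their $X$-basis bits. For $l,r\in\cX$, let $n^+_{lr}$ and $n^-_{lr}$ be the numbers of effective windows of source $lr$ with right and wrong parity. Let $n_{or}$, $n_{lo}$ and $n_{oo}$ count the effective windows with a vacuum source. These \emph{decoy counts} form a vector $n$ with components $n_t$.

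The $n_{zz}$ effective windows of source $zz$ give the raw key. Its bits with photon numbers $j=k=1$ are called \emph{untagged}. Alice sends a syndrome and a two-universal verification tag of $\lceil\log_2(1/\varepsilon_{cor})\rceil$ bits. Their total length $\lambda$ is determined by the data already announced. If the tag matches, both parties hash their strings to $\ell$ bits with a uniformly random Toeplitz matrix.

We use the standard composable criterion~\cite{pr}. The secrecy parameter is the trace distance between the real output and an ideal key of the same length, averaged over the public data. The total security parameter $\varepsilon_{tol}$ is the secrecy parameter plus $\varepsilon_{cor}$.

\section{The calculation of the final key length}
We first remove the contribution of empty pulses. For $l,r\in\cX$ define
\begin{align}
H_{lr}&=\frac{a_0^ln_{or}}{p_{or}}+\frac{b_0^rn_{lo}}{p_{lo}}-\frac{a_0^lb_0^rn_{oo}}{p_{oo}},\\
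T^\pm_{lr}(n)&=\frac{1}{a_1^lb_1^r}\left(\frac{n^\pm_{lr}}{p_{lr}}-\frac{H_{lr}}{2}\right).\label{T}
\end{align}
For $j,k\ge1$, let $v_{jk}$ be the array with entries $a_j^lb_k^r/(a_1^lb_1^r)$, $l,r\in\cX$. We call two real arrays $c$ and $d$ \emph{admissible} if
\begin{equation}\label{adm}
c\cdot v_{11}=d\cdot v_{11}=1,\qquad c\cdot v_{jk}\le0\le d\cdot v_{jk}
\end{equation}
for all other $j,k\ge1$. They define the linear forms
\begin{equation}\label{RW}
\cR(n)=P\,c\cdot T^+(n),\qquad \cW(n)=P\,d\cdot T^-(n).
\end{equation}
In expectation, $\cR$ is a lower bound on the number of untagged bits without a phase error, and $\cW$ is an upper bound on the number with one.

\subsection{The prior art results}
Let $h$ be the binary entropy and
\begin{equation}
g(U,V)=(U+V)\left[1-h\!\left(\frac{V}{U+V}\right)\right].
\end{equation}
Refs.~\cite{zhou16,jiang} bound the number of untagged bits by $n_{11}^L=Pc\cdot(T^++T^-)$, for one admissible $c$, and the number of phase errors by $W^U=PT^-_{xx}$. Their key length before error correction is
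\begin{equation}\label{old}
g(n_{11}^L-W^U,\,W^U).
\end{equation}
With finite data, double scanning puts Chernoff intervals on four combinations of expected counts. It minimizes Eq.~\eqref{old} jointly over two of them, the expected values of $H_{xx}$ and $n^-_{xx}$, and takes the worst ends of the other two. Two further bounds pass from expected to actual values in the signal windows.

Three losses remain. The wrong counts of single-photon pairs are bounded from below in $n_{11}^L$ but from above in $W^U$. The widths of the intervals add up, although independent fluctuations add only in quadrature. Finally, the failure probabilities enter $\varepsilon_{tol}$ under a square root.

\subsection{The weighted-count method}
Before the run, fix admissible arrays $c,d$ and two numbers $0<q<1/2$ and $\tau>0$. The number $q$ is a guess of the phase error rate that the data will certify. A poor guess costs key but not security. Put
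\begin{align}
s_+&=\log_2(2-2q), & s_-&=\log_2(2q),\label{s}\\
\alpha&=1-e^{-\tau s_+}, & \beta&=e^{-\tau s_-}-1 ,
\end{align}
so that $\alpha,\beta>0$. Define $u_t$ as the coefficients of the linear form
\begin{equation}\label{u}
\sum_tu_tn_t=\alpha\,\cR(n)-\beta\,\cW(n).
\end{equation}
We require $u_t>-1$ for all $t$, which holds when $\tau$ is small enough.

\textbf{Theorem 1.} \emph{Let $\varepsilon_1,\varepsilon_2\in(0,1)$ and}
\begin{align}
K(n)&=\frac1\tau\left[\sum_tn_t\ln(1+u_t)-\ln\frac1{\varepsilon_1}\right],\label{K}\\
\ell&=\max\left\{0,\left\lfloor K(n)-\lambda-2\log_2\frac1{\varepsilon_2}\right\rfloor\right\}.\label{ell}
\end{align}
\emph{For every $N$, the protocol with key length $\ell$ is secure against coherent attacks with}
\begin{equation}
\varepsilon_{tol}=\varepsilon_{cor}+\varepsilon_1+\varepsilon_2 .
\end{equation}

The proof is in Appendices~\ref{hash} and~\ref{sec}. Its central object is the score
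\begin{equation}\label{S}
S=s_+m_++s_-m_-,
\end{equation}
where $m_+$ and $m_-$ are the numbers of untagged bits without and with a phase error. We show that every attack satisfies
\begin{equation}\label{moment}
\mathbb{E}\exp\left[\sum_tn_t\ln(1+u_t)-\tau S\right]\le1 .
\end{equation}
For a single window this inequality is linear in $u_t$. It reduces exactly to the asymptotic decoy conditions of Eq.~\eqref{adm}, which is why the weights have a closed form. The yield and the phase error rate are never estimated separately.

\subsection{The analytic results of the decoy coefficients}\label{coef}
For $\cX=\{x,y\}$ we can list all admissible arrays. Let $\rho_A=\mu_{y_A}/\mu_{x_A}$, $\rho_B=\mu_{y_B}/\mu_{x_B}$, $\xi_j=\rho_A^{j-1}-1$ and $\xi'_k=\rho_B^{k-1}-1$. Any $c$ with $c\cdot v_{11}=1$ can be written as
\begin{equation}\label{c}
\begin{aligned}
c_{xx}&=1+A+A'-\theta, & c_{yx}&=\theta-A,\\
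c_{xy}&=\theta-A', & c_{yy}&=-\theta .
\end{aligned}
\end{equation}
Then
\begin{equation}\label{poly}
c\cdot v_{jk}=\frac{a_j^xb_k^x}{a_1^xb_1^x}\left(1-A\xi_j-A'\xi'_k-\theta\xi_j\xi'_k\right).
\end{equation}
Hence $c$ is admissible if and only if
\begin{equation}\label{cond}
A\ge\frac1{\rho_A-1},\qquad A'\ge\frac1{\rho_B-1},\qquad\theta\ge0 .
\end{equation}
Necessity follows from $(j,k)=(2,1)$, $(1,2)$ and $j=k\to\infty$. For sufficiency, note that the three subtracted terms are nonnegative, and one of the first two is at least 1 unless $j=k=1$. If $d$ is written in the form of Eq.~\eqref{c}, the limits $j\to\infty$, $k\to\infty$ and $j=k\to\infty$ show that it is admissible exactly when its three parameters are nonpositive.

By Eq.~\eqref{poly}, equality throughout Eq.~\eqref{cond} maximizes every $c\cdot v_{jk}$ at once. Likewise $d_{xx}=1$, with the other entries zero, minimizes every $d\cdot v_{jk}$. For a channel with positive yields these are therefore the unique arrays with the best expected values.

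This optimal $c$ is the known decoy formula based on $xx,xy,yx$~\cite{zhou14,yu15}. The choice $A=A'=\theta$ gives the formula based on $xx,yy$ used in Refs.~\cite{zhou16,jiang}. We apply them to the right counts alone, as Chau did in one of his error-rate bounds~\cite{chau}.

\section{The optimality of the method}\label{opt}
We now ask how much key any analysis could certify from the decoy counts. A \emph{rule} is a function $K(n)$. It is \emph{$\varepsilon$-secret} if, for every $N$ and every attack, a publicly chosen hash of Alice's raw key to $\max\{0,\lfloor K(n)\rfloor\}$ bits has secrecy parameter at most $\varepsilon$. Here Eve is also told the bits of Alice's empty pulses, and error correction is accounted for separately. The main formulas of Refs.~\cite{zhou16,jiang} are rules of this kind: they credit only untagged bits, and $N$ cancels from their key lengths.

An effective window has a \emph{type} $\omega$. For $j,k\ge1$ the types are $(j,k,+)$ and $(j,k,-)$, according to the $X$ parity. For $jk=0$ the type is $(j,k)$. To each type we assign a count vector $\pi_\omega$, which gives the amount $p_{lr}a_j^lb_k^r$ to source $lr$. For $l,r\in\cX$ this amount goes to $n^\pm_{lr}$ if $\omega=(j,k,\pm)$, and is split equally between the two if $jk=0$. Substitution in Eq.~\eqref{T} gives
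\begin{equation}\label{Tpi}
T^\pm(\pi_\omega)=\begin{cases}v_{jk},&\omega=(j,k,\pm),\\0,&\text{otherwise.}\end{cases}
\end{equation}

Fix the sources and a channel with expected counts $\Lambda\nu$, where $\nu=\sum_\omega Y_\omega\pi_\omega$ and the yields $Y_\omega$ are positive and bounded. The data size $\Lambda$ tends to infinity. Let $\cR_*$ be the maximum of $\cR(\nu)$ and $\cW_*$ the minimum of $\cW(\nu)$ over admissible arrays. We assume that each is attained by a unique array, which is automatic for the 4-intensity protocol by Sec.~\ref{coef}. We also assume $\cR_*>\cW_*$. With these arrays and $q=\cW_*/(\cR_*+\cW_*)$, define
\begin{align}
B\cdot n&=s_+\cR(n)+s_-\cW(n),\\
G&=B\cdot\nu=g(\cR_*,\cW_*),\\
\sigma^2&=\sum_tB_t^2\nu_t+s_+^2\cR_*+s_-^2\cW_* .
\end{align}
Let $\Phi$ be the standard normal distribution function, and put $\kappa=\Phi^{-1}(1-\varepsilon)$ for fixed $0<\varepsilon<1/2$.

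\textbf{Theorem 2.} \emph{Consider rules $K_\Lambda$ that are $(\varepsilon+o(1))$-secret and satisfy}
\begin{equation}\label{exp}
K_\Lambda(n)=\Lambda G'+B'\cdot(n-\Lambda\nu)-\Delta\sqrt\Lambda+o(\sqrt\Lambda)
\end{equation}
\emph{uniformly for $n-\Lambda\nu=O(\sqrt\Lambda)$, with constants $G',B',\Delta$.}

\emph{(i) There are such rules with $G'=G$, $B'=B$ and $\Delta=\kappa\sigma$.}

\emph{(ii) All such rules have $G'\le G$. If $G'=G$, then $B'=B$ and $\Delta\ge\kappa\sigma$.}

The proof is in Appendix~\ref{conv}. At the expected counts, the best key length before error correction is thus
\begin{equation}\label{best}
\Lambda G-\Phi^{-1}(1-\varepsilon)\,\sigma\sqrt\Lambda+o(\sqrt\Lambda).
\end{equation}
Part (ii) rests on a physical attack and holds for every hash function, so it does not depend on the proof technique.

Double scanning already misses the first term. Indeed, $Pc\cdot T^-(\nu)\le PY_{11-}<\cW_*$, so the first argument in Eq.~\eqref{old} is below $\cR_*$, and $g(U,V)$ increases with $U$ for $U>V$.

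Equation~\eqref{K} attains the first term and nearly attains the second. Take $\tau=\sqrt{2\ln(1/\varepsilon_1)/\Lambda}/\sigma$ and expand $\alpha$, $\beta$ and the logarithms to second order in $\tau$. For $n-\Lambda\nu=O(\sqrt\Lambda)$ this gives
\begin{equation}
\begin{split}
K(n)&=B\cdot n-\frac{\tau\Lambda\sigma^2}{2}-\frac1\tau\ln\frac1{\varepsilon_1}+O(1)\\
&=B\cdot n-\sqrt{2\ln(1/\varepsilon_1)}\,\sigma\sqrt\Lambda+O(1).
\end{split}
\end{equation}
At $\varepsilon_1=10^{-10}$ the coefficient is $6.79$, against the optimum $\kappa=6.36$. So the square-root term of Theorem 1, which holds at every block size, is within $7\%$ of the smallest possible one.

Theorem 2 does not cover analyses that use further information. Examples are the counts of windows involving source $z$, a credit for empty pulses, and the $N$-dependent constraint that yields cannot exceed 1, which Ref.~\cite{chau} uses.

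\section{Numerical examples}
We take the set-up of Ref.~\cite{jiang}: dark count probability $p_d=10^{-7}$, misalignment error $e_d=1.5\%$, detector efficiency $40\%$, fiber loss $0.2$ dB/km, error correction inefficiency $f=1.1$, $N=10^{10}$ and $\varepsilon_{tol}=10^{-10}$. Charlie sits at the middle of a link of length $L$. We set $\varepsilon_1=0.98\times10^{-10}$ and $\varepsilon_2=\varepsilon_{cor}=10^{-12}$, so that $\lambda=fn_{zz}h(E_{zz})+40$, where $E_{zz}$ is the bit error rate of the raw key. The expected counts follow from the linear model in Appendix~\ref{model}.

Both sides use the same sources. We choose $A=A'=\theta=\mu_x/(\mu_y-\mu_x)$ and $d_{xx}=1$, so only the source pairs used by double scanning contribute. With $g_l=P/(p_l\mu_le^{-\mu_l})^2$ and $k_l=e^{-\mu_l}p_l/p_o$, the nonzero coefficients in Eq.~\eqref{u} are
\begin{equation}\label{sym}
\begin{aligned}
&u^+_{xx}=\alpha(1+A)g_x,\quad u^-_{xx}=-\beta g_x,\quad u^+_{yy}=-\alpha Ag_y,\\
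&u_{ox}=u_{xo}=-k_x(u^+_{xx}+u^-_{xx})/2,\\
&u_{oy}=u_{yo}=-k_yu^+_{yy}/2,\\
&u_{oo}=-k_xu_{ox}-k_yu_{oy}.
\end{aligned}
\end{equation}

\begin{table*}
\begin{ruledtabular}
\begin{tabular}{lcccc}
$L$ & 25 km & 50 km & 75 km & 100 km\\
\hline
$\mu_x,\ \mu_y,\ \mu_z$ & 0.05, 0.20, 0.50 & 0.06, 0.24, 0.45 & 0.08, 0.28, 0.40 & 0.10, 0.35, 0.33\\
$p_o,\ p_x,\ p_y$ & 0.03, 0.18, 0.03 & 0.04, 0.22, 0.04 & 0.04, 0.27, 0.05 & 0.04, 0.35, 0.07\\
$q$ & 0.08 & 0.10 & 0.125 & 0.17\\
$\tau$ & $2.2\times10^{-5}$ & $8.5\times10^{-5}$ & $3.5\times10^{-4}$ & $2.0\times10^{-3}$\\
\hline
$n^+_{xx}$ & 30034 (1.8703) & 20518 (2.5088) & 17412 (2.9297) & 14486 (3.3479)\\
$n^-_{xx}$ & 10379 ($-4.2159$) & 7099 ($-5.1527$) & 6028 ($-5.1865$) & 5018 ($-5.1019$)\\
$n^+_{yy}$ & 12834 ($-1.4201$) & 10568 ($-1.6996$) & 7194 ($-2.9725$) & 7016 ($-3.2185$)\\
$n_{ox}+n_{xo}$ & 3387 (6.6936) & 2520 (6.8474) & 1741 (7.0311) & 1117 (6.9434)\\
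$n_{oy}+n_{yo}$ & 8805 (0.5813) & 7207 (0.6685) & 3908 (1.4041) & 2715 (1.9845)\\
$n_{oo}$ & 0 ($-38.7$) & 0 ($-36.0$) & 0 ($-45.1$) & 0 ($-57.4$)\\
\hline
$\sum_tn_t\ln(1+u_t)$ & 196.4 & 166.6 & 137.5 & 113.1\\
$K$ & $7.880\times10^6$ & $1.689\times10^6$ & $3.269\times10^5$ & $4.501\times10^4$\\
$n_{zz}$ & $3.087\times10^7$ & $7.289\times10^6$ & $1.589\times10^6$ & $2.491\times10^5$\\
$\lambda$ & $3.816\times10^6$ & $9.013\times10^5$ & $1.965\times10^5$ & $3.087\times10^4$\\
\hline
Key rate $\ell/N$, this work & $4.06\times10^{-4}$ & $7.88\times10^{-5}$ & $1.30\times10^{-5}$ & $1.41\times10^{-6}$\\
Key rate, double scanning~\cite{jiang} & $1.74\times10^{-4}$ & $2.15\times10^{-5}$ & $1.52\times10^{-6}$ & not tabulated\\
Ratio & 2.3 & 3.7 & 8.6 & \\
\end{tabular}
\end{ruledtabular}
\caption{Evaluation of Eqs.~\eqref{K} and \eqref{ell} at the expected counts, rounded to integers. The number in parentheses after each count is $100u_t$. The double-scanning rates are the all-parameter-optimized values in Table II of Ref.~\cite{jiang}.}\label{tab}
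\end{table*}

Table~\ref{tab} shows the results. The entries were evaluated by hand from the closed formulas, and the intermediate values are listed for checking. The parameters were only roughly tuned, so the rates are lower bounds on what the method can give. The gain grows with distance, and the rate at 100 km is close to that of double scanning at 75 km. Since $K$ is affine in $n$, its value at the expected counts is also its mean over runs. Ref.~\cite{chau} uses other device parameters, and we make no numerical comparison with it.

\textbf{The share of the newer general tools.} Part of the gain could also be obtained by inserting Refs.~\cite{mzc,trt} into double scanning. The following is an estimate, not a proof. These tools shrink each interval from about 10 standard deviations to no less than 6.36, which acts like multiplying the counts by about 2.5. Shortening the link by 25 km multiplies them by about 3.16. The upgraded rate at $L$ should therefore stay below the published rate at $L-25$ km divided by 3.16. This gives $5.5\times10^{-5}$ at 50 km and $6.8\times10^{-6}$ at 75 km. The rates in Table~\ref{tab} are 1.4 and 1.9 times these values.

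\section{Conclusion}
We have replaced the joint constraints and scans of decoy-state MDI-QKD by one weighted sum of the counts. In the set-up of Ref.~\cite{jiang} this multiplies the key rate by 2.3 to 8.6, with no change to the hardware. Among rules based on the decoy counts alone, weighted counts attain the optimal key length to second order, Eq.~\eqref{best}.

\appendix
\section{Two bounds on hashing}\label{hash}
Bounds that are linear in the failure probability, and converses for all hash functions, are due to Refs.~\cite{shen,rt,trt}. We prove directly the two phase-error forms that we need.

\textbf{Lemma 1.} \emph{Alice and Bob hold $m$ qubits each, in any joint state with Eve. Let $\ve$ be the sum modulo 2 of the strings they would get in the $X$ basis. Let $\cG\subseteq\{0,1\}^m$ and $\delta=\Pr[\ve\notin\cG]$. They measure in the $Z$ basis and publish a transcript $\vy$, a function of their outcomes with at most $2^\lambda$ accepting values. On acceptance Alice outputs $F(\va)\in\{0,1\}^\ell$, where $\va$ is her outcome. The function $F$ is random, independent and public, with $\Pr[F(\va)=F(\va')]=2^{-\ell}$ for $\va\ne\va'$. Then the secrecy parameter is at most}
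\begin{equation}
\delta+\sqrt{2^{\ell+\lambda-m}|\cG|}.
\end{equation}

\emph{Proof.} Give Eve a purification and write the state in the $X$ basis as $\sum_{\vb,\ve}\ket{\vb\oplus\ve}\ket{\vb}\ket{\psi_{\vb\ve}}$. Alice's outcome $\va$ leaves the vector $2^{-m/2}\phi_\va$, where
\begin{equation}
\phi_\va=\sum_{\vb,\ve}(-1)^{\va\cdot(\vb\oplus\ve)}\ket{\vb}\ket{\psi_{\vb\ve}}.
\end{equation}
Split $\phi_\va=g_\va+f_\va$ into the terms with $\ve\in\cG$ and $\ve\notin\cG$. With $\mathbb{E}_\va$ the uniform average, $\mathbb{E}_\va\|\phi_\va\|^2=1$ and $\mathbb{E}_\va\|f_\va\|^2=\delta$.

Let $\Omega_{\va\vy}$ project Bob's qubits onto the outcomes that, together with $\va$, give the accepting transcript $\vy$. Let $J_{\vk\va}=\mathbf{1}[F(\va)=\vk]-2^{-\ell}$. The real output minus the ideal one has the blocks
\begin{equation}
\mathbb{E}_\va\,J_{\vk\va}\,\mathrm{tr}_B(\Omega_{\va\vy}\phi_\va\phi_\va^\dagger).
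\end{equation}
We need half the sum of their trace norms over $\vk,\vy$, averaged over $F$.

Use $\phi\phi^\dagger=ff^\dagger+g\phi^\dagger+fg^\dagger$. Since $\sum_\vk|J_{\vk\va}|\le2$, the first term contributes at most $2\delta$ to the sum. Up to an adjoint, each of the other two has the form
\begin{equation}
M_{\vk\vy}=\mathbb{E}_\va\,J_{\vk\va}\,\mathrm{tr}_B(g_\va w_{\va\vy}^\dagger),
\end{equation}
with $w_{\va\vy}=\Omega_{\va\vy}\phi_\va$ or $\Omega_{\va\vy}f_\va$. In both cases $\mathbb{E}_\va\sum_\vy\|w_{\va\vy}\|^2\le1$. Put $w_{\vb\va\vy}=\bra{\vb}w_{\va\vy}$ and
\begin{align*}
\Gamma_\vb&=\sum_{\ve\in\cG}\ket{\psi_{\vb\ve}}\bra{\ve},\qquad
\chi_{\vb\va}=\sum_{\ve\in\cG}(-1)^{\va\cdot(\vb\oplus\ve)}\ket{\ve},\\
L_{\vb\vk\vy}&=\mathbb{E}_\va\,J_{\vk\va}\,\chi_{\vb\va}w_{\vb\va\vy}^\dagger .
\end{align*}
Then $M_{\vk\vy}=\sum_\vb\Gamma_\vb L_{\vb\vk\vy}$, and $\sum_\vb\|\Gamma_\vb\|_2^2\le1$ in the Hilbert--Schmidt norm. The H\"older and Cauchy--Schwarz inequalities give
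\begin{equation}
\sum_{\vk,\vy}\|M_{\vk\vy}\|_1\le\Big(2^{\ell+\lambda}\sum_{\vb,\vk,\vy}\|L_{\vb\vk\vy}\|_2^2\Big)^{1/2}.
\end{equation}
Now $\sum_\vk J_{\vk\va}J_{\vk\va'}=\mathbf{1}[F(\va)=F(\va')]-2^{-\ell}$. Its average over $F$ is zero for $\va\ne\va'$ and at most 1 for $\va=\va'$. As $\|\chi_{\vb\va}\|^2=|\cG|$, the average of $\sum\|L_{\vb\vk\vy}\|_2^2$ is at most $2^{-m}|\cG|$. Concavity of the square root completes the proof.

For a string $\ve\in\{0,1\}^m$, let $Q(\ve)$ be its probability when its bits are independently 1 with probability $q$. The score of Eq.~\eqref{S} is then
\begin{equation}\label{SQ}
S(\ve)=m+\log_2Q(\ve).
\end{equation}

\textbf{Lemma 2.} \emph{Let $\va\in\{0,1\}^m$ be uniform, and let Eve hold $\phi_\va=\sum_\ve(-1)^{\va\cdot\ve}\sqrt{Q(\ve)}\ket{\ve}$. For any function $F$ with $\ell$ output bits and any $\gamma>0$, the secrecy parameter of $F(\va)$ is at least $\Pr_Q[S\le\ell-\gamma]-2^{-\gamma}$.}

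\emph{Proof.} Let $\Pi$ project onto the strings with $S(\ve)\le\ell-\gamma$. Let $\Pi_\vk\le\Pi$ project onto the span of the vectors $\Pi\phi_\va$ with $F(\va)=\vk$. Consider the test $\sum_\vk\ket{\vk}\bra{\vk}\otimes\Pi_\vk$. The real state passes it with probability $\|\Pi\phi_\va\|^2=\Pr_Q[S\le\ell-\gamma]$. Eve's marginal is diagonal, with eigenvalues $Q(\ve)\le2^{\ell-\gamma-m}$ on the range of $\Pi$. The ranks of the $\Pi_\vk$ sum to at most $2^m$. So the ideal state passes with probability at most $2^{-\ell}2^m2^{\ell-\gamma-m}=2^{-\gamma}$, which proves the lemma.

\section{The proof of Theorem 1}\label{sec}
\textbf{Postponed choices.} The following preparation is equivalent to Alice's, and likewise for Bob. She first draws the photon number $j$ from its overall distribution. If $j=0$, she sends vacuum and postpones the choice of both source and bit. If $j=1$, she sends half of $(\ket{00}+\ket{11})/\sqrt2$ and postpones the choice of source. She later measures her half in the basis of that source. If $j\ge2$, she draws the basis and the bit, sends the state, and postpones only the choice of source within that basis.

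The emitted states do not depend on the postponed choices. These can therefore be drawn after Charlie's announcements, independently in each window, from their conditional distributions. Bob's outcomes are relabeled according to Charlie's labels, so that parity 0 means right.

Suppose that the untagged qubits are measured in the $X$ basis, which defines $\ve$ and $S$. Any qubit that is still measured in the $Z$ basis affects neither $n$ nor $S$. To find the joint distribution of $n$ and $S$, we may thus measure all kept qubits in the $X$ basis before the postponed choices are drawn.

Let $\mathcal{D}$ consist of these outcomes, all photon numbers, Charlie's announcements, and the bases and bits of all multiphoton pulses. Given $\mathcal{D}$, the windows are independent for any attack.

\textbf{One window.} A window contributes nothing if it is not effective or contains a multiphoton $Z$-basis pulse. For any other window, $\mathcal{D}$ fixes the type $\omega$. By Bayes' rule, each source pair compatible with $\mathcal{D}$ has probability $p_{lr}a_j^lb_k^r/C$, with a normalization $C>0$. If $jk=0$, one of the two bits is a fresh uniform bit, so right and wrong parity are equally likely.

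Hence the window adds 1 to the count $n_t$ with probability $(\pi_\omega)_t/C$. If $\omega=(1,1,\pm)$, it is instead untagged with probability $P/C$, and then adds $s_\pm$ to $S$. Let $I_\pm$ be 1 if $\omega=(1,1,\pm)$ and 0 otherwise. Equations~\eqref{adm}, \eqref{RW} and \eqref{Tpi} give
\begin{equation}\label{win}
\cR(\pi_\omega)\le PI_+,\qquad\cW(\pi_\omega)\ge PI_- .
\end{equation}

The exponential in Eq.~\eqref{moment} is a product over windows. The factor of our window is $1+u_t$ if it adds to $n_t$. It is $1-\alpha$ or $1+\beta$ if the window is untagged without or with a phase error, and 1 otherwise. By Eqs.~\eqref{u} and \eqref{win}, its conditional mean is
\begin{equation}
1+\frac{\alpha[\cR(\pi_\omega)-PI_+]-\beta[\cW(\pi_\omega)-PI_-]}{C}\le1 .
\end{equation}
Multiplying over windows and averaging over $\mathcal{D}$ proves Eq.~\eqref{moment}. Markov's inequality then gives
\begin{equation}\label{fail}
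\Pr[S<K(n)]\le\varepsilon_1 .
\end{equation}

\textbf{Secrecy.} Return to the protocol just before the untagged qubits are measured. Give Eve a record of all photon numbers, sources and announcements, all bits outside the untagged windows, and the seeds of the code and the tag. This can only increase the trace distance. The record fixes $K$, $\lambda$, $\ell$ and the number $m$ of untagged bits.

For a record with $\ell>0$, apply Lemma 1 with $\cG=\{\ve:S(\ve)\ge K\}$. A random Toeplitz matrix has collision probability exactly $2^{-\ell}$, also when the other raw bits are fixed. By Eq.~\eqref{SQ}, each $\ve\in\cG$ has $Q(\ve)\ge2^{K-m}$, so $|\cG|\le2^{m-K}$. The square root in Lemma 1 is thus at most $2^{(\ell+\lambda-K)/2}\le\varepsilon_2$. Records with $\ell=0$ contribute nothing. The average of $\delta$ over the records is at most $\varepsilon_1$ by Eq.~\eqref{fail}. The tag ensures correctness except with probability $\varepsilon_{cor}$, and Theorem 1 follows.

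\section{The proof of Theorem 2}\label{conv}
\textbf{Part (i).} Put $\vartheta=\kappa\sigma\sqrt\Lambda$. Accept the counts if $\|n-\Lambda\nu\|_\infty\le\Lambda^{2/3}$. Set $K_\Lambda=B\cdot n-\vartheta-2\Lambda^{1/4}$ on acceptance, and $K_\Lambda=0$ otherwise. Apply Lemma 1 as in Appendix~\ref{sec}, with $\cG=\{\ve:S(\ve)\ge B\cdot n-\vartheta\}$. The secrecy parameter is at most
\begin{equation}
\Pr[\text{accept},\ B\cdot n-S>\vartheta]+2^{-\Lambda^{1/4}}.
\end{equation}
The same bound holds with error correction if the key is shortened by $\lambda$. We bound the probability given $\mathcal{D}$, uniformly in $\mathcal{D}$ and $N$. Bars denote conditional means.

Each $n_t$ is a sum of independent indicators, so its variance is at most $\bar n_t$. If $\|\bar n-\Lambda\nu\|_\infty>2\Lambda^{2/3}$, Chebyshev's inequality bounds the acceptance probability by $O(\Lambda^{-1/3})$. Assume the contrary from now on.

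Summing Eq.~\eqref{win} over windows, with the factors $1/C$, gives $\bar m_+\ge\cR(\bar n)$ and $\bar m_-\le\cW(\bar n)$. So $B\cdot n-S$ has mean $-D$, where
\begin{equation}
D=s_+[\bar m_+-\cR(\bar n)]+|s_-|[\cW(\bar n)-\bar m_-]\ge0 .
\end{equation}
It is a sum of independent, uniformly bounded terms. Each window adds to at most one count, and $0<s_+<1$. Its variance is therefore at most
\begin{equation}
\sum_tB_t^2\bar n_t+s_+^2\bar m_++s_-^2\bar m_-\le V+D,
\end{equation}
where $V=\Lambda\sigma^2+O(\Lambda^{2/3})$.

If the variance is below $\sqrt\Lambda$, Chebyshev's inequality bounds the probability of exceeding $\vartheta$ by $O(\Lambda^{-1/2})$. Otherwise the Berry--Esseen theorem bounds it by
\begin{equation}
1-\Phi\left(\frac{\vartheta+D}{\sqrt{V+D}}\right)+O(\Lambda^{-1/4}).
\end{equation}
For large $\Lambda$ we have $2V\ge\vartheta$, and then the argument of $\Phi$ is at least $\vartheta/\sqrt V=\kappa+o(1)$. This proves part (i).

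\textbf{The worst yields.} By Eq.~\eqref{Tpi} and the Vandermonde determinant, the vectors $\pi_\omega$ span the space of counts. Since all $Y_\omega$ are positive, every $\nu'$ near $\nu$ equals $\sum_\omega Y'_\omega\pi_\omega$ for some positive yields. Let $\cR_*(\nu')$ and $\cW_*(\nu')$ be the supremum of $\cR(\nu')$ and the infimum of $\cW(\nu')$ over admissible arrays. They are finite, because
\begin{equation}\label{hon}
\cR_*(\nu')\le PY'_{11+},\qquad\cW_*(\nu')\ge PY'_{11-}.
\end{equation}
The functions $\cR_*$ and $-\cW_*$ are support functions of closed convex sets. Such a function is differentiable at an interior point of its domain where the maximizer is unique, and the gradient is that maximizer (Ref.~\cite{rock}, Corollary 23.5.3 and Theorem 25.1). The gradient of $g$ at $(\cR_*,\cW_*)$ is $(s_+,s_-)$. Hence
\begin{equation}\label{grad}
g(\cR_*(\nu'),\cW_*(\nu'))=B\cdot\nu'+o(\|\nu'-\nu\|).
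\end{equation}

We claim that $T^+(\nu')-\cR_*(\nu')v_{11}/P$ lies in the closed convex cone generated by the $v_{jk}$ with $(j,k)\ne(1,1)$. If not, a separating array $c$ has $c\cdot v_{jk}\le0$ for all these pairs, and
\begin{equation}\label{sep}
Pc\cdot T^+(\nu')>\cR_*(\nu')\,c\cdot v_{11}.
\end{equation}
If $c\cdot v_{11}>0$, normalizing $c$ gives an admissible array that exceeds the supremum. If $c\cdot v_{11}\le0$, the left side of Eq.~\eqref{sep} is at most $PY'_{11+}\,c\cdot v_{11}$, which is at most the right side by Eq.~\eqref{hon}. Both cases are impossible. With the inequalities reversed, the same argument puts $T^-(\nu')-\cW_*(\nu')v_{11}/P$ in this cone.

A count vector is determined by $T^+$, $T^-$ and its vacuum-source counts. Take finite approximations of the two cone elements, and keep the yields $Y'_{jk}$ with $jk=0$ up to a large photon number. We obtain finitely many rates $\tilde Y_\omega\ge0$ such that $\sum_\omega\tilde Y_\omega\pi_\omega$ is arbitrarily close to $\nu'$, and
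\begin{equation}
P\tilde Y_{11+}=\cR_*(\nu'),\qquad P\tilde Y_{11-}=\cW_*(\nu').
\end{equation}
Put $q'=\tilde Y_{11-}/(\tilde Y_{11+}+\tilde Y_{11-})$.

\textbf{The attack.} In each window Eve measures $j$ and $k$. She declares the window effective with probability $\Lambda\tilde Y_{jk}/N$ if $jk=0$, and $\Lambda(\tilde Y_{jk+}+\tilde Y_{jk-})/N$ otherwise. These are valid probabilities for large $N$. In an effective window she acts as follows.

If $jk=0$, she announces any label and measures Alice's photons, if there are any, in the $Z$ basis.

If $j=k=1$, she applies the isometry $\sqrt{1-q'}\,I\otimes\ket0+\sqrt{q'}\,Z\otimes\ket1$ to Alice's photon and keeps the ancilla. She then makes a complete Bell measurement and announces the label that agrees with the measured $X$ parity. In a decoy window the parity is wrong with probability $q'$. In a signal window the label is independent of the bits, and the ancilla is in the one-bit state of Lemma 2.

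In the remaining cases she makes a complete Bell measurement on one photon of each pulse. She announces the agreeing or the opposite label in the proportion $\tilde Y_{jk+}:\tilde Y_{jk-}$. She also measures a spare photon in the $Z$ basis. In a signal window this outcome and the measured $Z$ parity reveal Alice's bit.

Eve thus knows all of Alice's raw bits except the untagged ones. Given these bits, the photon numbers and the public data, Lemma 2 applies with $q'$ in place of $q$. Write $S'$ for the corresponding score. The secrecy parameter is at least
\begin{equation}\label{low}
\Pr\big[K_\Lambda\ge1,\ S'\le\lfloor K_\Lambda\rfloor-\Lambda^{1/4}\big]-2^{-\Lambda^{1/4}}.
\end{equation}

\textbf{Part (ii).} Fix a vector $\zeta$ and take $\nu'=\nu+\zeta/\sqrt\Lambda$. For each $\Lambda$, let $N\to\infty$ and then let the approximation of $\nu'$ become exact. The variables $n_t$, $m_+$ and $m_-$ converge in total variation to independent Poisson variables with means $\Lambda\nu'_t$, $\Lambda\cR_*(\nu')$ and $\Lambda\cW_*(\nu')$. Since the rule is secret for every $N$, Eq.~\eqref{low} is at most $\varepsilon+o(1)$ for these Poisson variables.

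Now let $\Lambda\to\infty$. By Eq.~\eqref{grad}, the mean of $S'$ is $\Lambda G+\sqrt\Lambda\,B\cdot\zeta+o(\sqrt\Lambda)$. By Eq.~\eqref{exp} and the central limit theorem,
\begin{equation}
\frac{K_\Lambda-S'-\Lambda(G'-G)}{\sqrt\Lambda}
\end{equation}
converges in distribution to a normal variable. Its mean is $(B'-B)\cdot\zeta-\Delta$ and its variance is $\sum_t(B'_t)^2\nu_t+s_+^2\cR_*+s_-^2\cW_*$.

If $G'\ge G$, then $K_\Lambda\ge1$ with probability tending to 1, because $G>0$. If $G'>G$, Eq.~\eqref{low} tends to 1, which is impossible. If $G'=G$ and $B'\ne B$, a suitable $\zeta$ makes its limit exceed $\varepsilon$, which is also impossible. If $G'=G$ and $B'=B$, the limit is $1-\Phi(\Delta/\sigma)$. This is at most $\varepsilon$ only if $\Delta\ge\kappa\sigma$, which completes the proof of Theorem 2.

\section{The channel model}\label{model}
We use the standard linear model~\cite{mr,mfr}. The transmittance of one arm, including the detectors, is $\eta=0.4\times10^{-L/(100\,\mathrm{km})}$. For source $lr$ put $\varphi=\eta\sqrt{\mu_l\mu_r}/2$ and $\varsigma=(1-p_d)e^{-\eta(\mu_l+\mu_r)/4}$. With $I_0$ the modified Bessel function, the expected decoy counts obey
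\begin{align}
\frac{n_{lr}}{Np_{lr}}&=2\varsigma^2[1+2\varsigma^2-4\varsigma I_0(\varphi)+I_0(2\varphi)],\\
\frac{n^+_{lr}-n^-_{lr}}{Np_{lr}}&=2(1-2e_d)\varsigma^2[I_0(2\varphi)-1],
\end{align}
where $n_{lr}$ is the total count of the source. For source $zz$ let
\begin{align}
Q_C&=2\varsigma^2(1-\varsigma)^2,\\
Q_E&=2p_d\varsigma^2[I_0(2\varphi)-(1-p_d)e^{-\eta\mu_z}].
\end{align}
Then $n_{zz}=Np_{zz}(Q_C+Q_E)$ and
\begin{equation}
E_{zz}=\frac{e_dQ_C+(1-e_d)Q_E}{Q_C+Q_E}.
\end{equation}
To check that this model matches the one in the earlier work, we evaluated by hand the formula of Ref.~\cite{zhou16} at the parameters listed there for 50 km and $N=10^9$. The result is $3.4\times10^{-6}$, and the published value is $3.44\times10^{-6}$.

\end{document}
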